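# Generalized Error Exponents for Small Sample Mean Testing with Heavy Tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of testing whether a random vector has mean zero or a mean of norm at least $\varepsilon$. The only assumption is that its covariance is bounded by a matrix $\Sigma$, and the number of samples $n$ is too small to estimate the mean. The question is whether heavy tails force a larger probability of error $P_e$ than Gaussian noise does. With $r=n^2\varepsilon^4/\operatorname{tr}(\Sigma^2)$, median-of-means methods guarantee $P_e\le e^{-c\sqrt r}$. We prove the following.

(i) In the small sample regime the minimax error is $P_e=\exp\{-(r/16)(1+o(1))\}$. The entire tradeoff between the two error exponents is the same as for Gaussian data.

(ii) A polynomial-time procedure attains this exponent up to a constant factor without using $\Sigma$. More generally, it estimates the mean of any square-integrable kernel of order two with the deviations of a Gaussian quadratic form, and it tolerates corrupted samples.

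(iii) The usual quadratic test has a zero exponent.

## I. Introduction

This paper asks how reliably a mean can be tested in high dimension when only second moments are controlled. An example on a finite alphabet shows both the difficulty and a way around it.

Let $Y$ take values in $\{1,\dots,m\}$, and put $X=\sqrt m\,(e_Y-\mathbf 1/m)$. If $Y$ is uniform, then $X$ has mean zero and covariance at most the identity. For $n$ independent copies, $\|\sum_i X_i\|^2/n$ is Pearson's statistic. Huang and Meyn [1] showed that when $\sqrt m\ll n\ll m$, the best error probability for testing uniformity is exponentially small in $n^2/m$. Pearson's test misses this rate, because one repeated symbol can dominate the statistic. The rate is restored by bounding what each symbol may contribute.

We carry this idea to arbitrary random vectors, where there are no symbols to count. For *estimating* a mean, a finite covariance is known to be as good as Gaussian tails [12], [13]. The corresponding question for *testing* was raised by Blanchard and Fermanian [6]. The estimation results do not answer it: testing in dimension $d$ takes order $\sqrt d$ samples, whereas estimation takes order $d$.

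### A. Related work

Write $s=\|\Sigma\|_F$, $\lambda=\|\Sigma\|_{\rm op}$ and $L=\log(1/\delta)$, where $\delta$ is the target error probability. Earlier results fall into three groups, according to what they assume about the observations.

For Gaussian or bounded observations:

a) The Gaussian detection problem is classical [4], and sharp results for small error probabilities are due to Ermakov [5]. The critical separation is
$$\varepsilon^2\asymp \frac{s\sqrt L+\lambda L}{n}.\tag{1}$$

b) Finite-sample bounds for Gaussian and for bounded vectors with unknown covariance are given in [6]. Exponential inequalities for bounded U-statistics [7] contain the two terms of (1), together with two further terms that depend on sup-norms of the kernel.

For a finite alphabet:

a) The coincidence test of Paninski [8] has the optimal generalized error exponents [1].

b) The optimal dependence on $\delta$ is known for identity, closeness and independence testing [9], [10]. Gupta and Price [11] found the sharp constant for uniformity testing at small separation. All of these tests work with symbol counts.

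Under second moment assumptions only:

a) For fixed $\delta$, the quadratic tests of [2], [3] attain $\varepsilon^2\asymp s/n$, by Chebyshev's inequality.

b) Sub-Gaussian mean estimators [12]–[17] give a test when $\varepsilon^2\gtrsim(\operatorname{tr}\Sigma+\lambda L)/n$. A kernel version is given in [19].

c) The median-of-means estimator for U-statistics of Joly and Lugosi [18] leads to the condition $\varepsilon^2\gtrsim sL/n$.

For $\Sigma=I_d$ and $L=\sqrt d$, both b) and c) need order $d/\varepsilon^2$ samples, while (1) calls for $d^{3/4}/\varepsilon^2$. We know of no earlier test that attains (1) under a covariance bound alone, even up to constants.

### B. Our contributions

1. We determine the exact region of generalized error exponents over all distributions with covariance at most $\Sigma$ (Theorems 1 and 2). It equals the Gaussian region. The new part is achievability.

2. We give a finite-sample estimator of the mean of a kernel of order two (Theorem 3). It replaces the term $sL/n$ of [18] by $(s\sqrt L+\lambda L)/n$. In particular, (1) is the minimax separation for every $\Sigma$ and all $e^{-cn}\le\delta\le1/16$ (Theorem 4).

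3. The quadratic test has only polynomially small worst-case error (Theorem 5).

4. We determine the sample complexity of mean testing with bounded covariance and adversarial corruption (Corollary 1). It differs from the answer for Gaussian data in [20].

### C. Overview of the approach

We average the data in blocks, as in median-of-means. The number of blocks is of order $r$ rather than $\sqrt r$, so a single pair of blocks carries very little signal, and evidence must be added over all pairs.

The bounded statistic of [1] is replaced by two devices. A block that overlaps too much with earlier blocks is pruned, and the evidence from each block passes through a bounded function. This function is an asymmetric version of Catoni's influence function [12]. Scoring each block against its predecessors follows the martingale approach of [21], [22].

For the finite-sample result we prune a matrix of block averages. Combining blocks with spectral filtering is familiar from mean estimation [15], [16]. The use of Grothendieck's theorem to find a well-behaved submatrix is taken from [24]. Our pruning rule is a deterministic variant of the one in [25] for random graphs with corrupted vertices.

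The converse uses the Gaussian mixture of [4] and the expurgation argument of [1].

### D. Organization of the paper

Section II defines the problem and the tests. Section III gives the exponents. Section IV treats unknown covariance and general kernels, Section V the quadratic test, and Section VI corrupted observations. Section VII lists what remains open. The longer proofs are in the appendices.

## II. Models and Preliminaries

Let $\Sigma\neq0$ be a positive semidefinite $d\times d$ matrix, with eigenvalues $\lambda=\lambda_1\ge\lambda_2\ge\cdots$ and orthonormal eigenvectors $e_j$. We observe i.i.d. vectors $X_1,\dots,X_n$ with mean $\mu$ and $\operatorname{Cov}(X_1)\preceq\Sigma$. The hypotheses are
$$H0:\ \mu=0,\qquad H1:\ \|\mu\|\ge\varepsilon .$$
A test $\phi_n$ takes the value $1$ when it decides for $H1$. Its probabilities of false alarm and missed detection are
$$P_F=\sup_{H0}\mathsf P\{\phi_n=1\},\qquad P_M=\sup_{H1}\mathsf P\{\phi_n=0\}.$$
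The suprema run over all distributions that obey the covariance bound. Let $P_e=\max\{P_F,P_M\}$, and put
$$s=\|\Sigma\|_F,\qquad m=\frac{s^2}{\lambda^2},\qquad r=\frac{n^2\varepsilon^4}{s^2}.$$
The effective dimension $m$ plays the role of the alphabet size. Note that $\sqrt{rm}=n\varepsilon^2/\lambda$.

The quantities $d$, $\Sigma$ and $\varepsilon$ may depend on $n$. Following [1], the generalized error exponents of $\phi=\{\phi_n\}$ are
$$J_F(\phi)=-\limsup_{n\to\infty}\frac{\log P_F}{r},\qquad J_M(\phi)=-\limsup_{n\to\infty}\frac{\log P_M}{r}.$$
Throughout, $c$ and $C$ denote positive universal constants, and $[N]=\{1,\dots,N\}$.

We compare two tests. The *quadratic test* decides for $H1$ when
$$T_n=\sum_{i\ne j}\langle X_i,X_j\rangle$$
is at least a deterministic threshold.

The *pruned test* $\phi^*$ has parameters $\tau\in(0,1)$ and $\eta\in(0,1/20)$. It uses a bounded nondecreasing function $\psi$, defined in (5) below. Let
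$$N=\lceil r/\eta^4\rceil,\qquad b=\lfloor n/N\rfloor,\qquad \beta=b\varepsilon^2/s,\qquad \Gamma=\Sigma/s .$$
Form $N$ disjoint blocks of $b$ observations. Let $Z_i$ be the sum of block $i$ divided by $\sqrt{bs}$. Write $\langle x,y\rangle_\Gamma=x^{\mathsf T}\Gamma y$ and $\|x\|_\Gamma^2=\langle x,x\rangle_\Gamma$.

For a set $E\subseteq[N]$, the *run excluding $E$* is defined as follows.

1. Start from $S_0=0$ and take $i=1,\dots,N$ in turn. Block $i$ *fails* if $\|Z_i\|_\Gamma^2>1/\eta$ or $\langle S_{i-1},Z_i\rangle_\Gamma>\eta$.
2. Block $i$ is *kept* if it does not fail and $i\notin E$. In that case $S_i=S_{i-1}+Z_i$. Otherwise $S_i=S_{i-1}$.
3. The run is *regular* if at most $3\eta N$ blocks fail and $\|S_i\|_\Gamma^2\le i+3\eta N$ for all $i$.
4. The score of the run is a sum over all blocks, kept or not:
$$W=\sum_{i=1}^N\psi\bigl(\beta\langle S_{i-1},Z_i\rangle\bigr).$$

Fix $\gamma=\gamma(\eta)\in(0,\eta]$ whose binary entropy, in nats, is at most $\eta^5$. The test decides for $H1$ if, for some $E$ with $|E|\le\gamma N$, the run excluding $E$ is irregular or has
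$$W\ge t_n:=(1+4\tau)\,r/12 .\tag{2}$$

### A. Applications to two-sample and kernel problems

To compare the means of two independent samples, take $X_i=Y_i-Y_i'$ and let $\Sigma$ be the sum of the two covariance bounds. To compare two distributions through a positive definite kernel $k$, take
$$h\bigl((y,y'),(z,z')\bigr)=k(y,z)+k(y',z')-k(y,z')-k(y',z).$$
The mean of $h$ is the squared maximum mean discrepancy. Theorem 3 applies whenever $h$ is square integrable.

## III. Generalized Error Exponents

The small sample regime is specified by the following condition.

**Assumption 1.** $r\to\infty$, $r=o(m)$ and $r=o(n)$.

For $\Sigma=I_m$ and fixed $\varepsilon$, this is the regime $\sqrt m\ll n\ll m$ of [1]. In general, $r=o(m)$ gives $n\varepsilon^2=o(s^2/\lambda)=o(\operatorname{tr}\Sigma)$, so there are too few samples to estimate the mean to accuracy $\varepsilon$.

The boundary of the achievable region is
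$$J_F^*(\tau)=\frac{\tau^2}4,\qquad J_M^*(\tau)=\frac{(1-\tau)^2}4,\qquad \tau\in(0,1).\tag{3}$$

**Theorem 1 (Achievability).** *Suppose Assumption 1 holds, and let $\tau\in(0,1)$. If $\eta=\eta_n$ tends to zero slowly enough, the pruned test satisfies*
$$J_F(\phi^*)=J_F^*(\tau),\qquad J_M(\phi^*)=J_M^*(\tau).$$

**Theorem 2 (Converse).** *Suppose Assumption 1 holds, and let $\tau\in(0,1)$. Every test with $J_F(\phi)\ge J_F^*(\tau)$ has $J_M(\phi)\le J_M^*(\tau)$. This remains true if the observations are known to be Gaussian with covariance $\Sigma$.*

Taking $\tau=1/2$ shows that the minimax error is
$$P_e=\exp\Bigl\{-\frac{n^2\varepsilon^4}{16\operatorname{tr}(\Sigma^2)}(1+o(1))\Bigr\}.$$
Heavy tails therefore cost nothing, even in the leading constant.

For $\Sigma=I_m$ and $\varepsilon$ equal to twice the total variation separation, this is the constant found for uniformity testing in [11]. Neither result contains the other, since multinomial alternatives need not obey the covariance bound.

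### A. The influence function

Put $\bar\tau=1-\tau$, $p=(1+\tau)/6$ and $q=(1+\bar\tau)/6$. Then $p+q=1/2$ and $p,q\le1/3$. Define
$$A_0(x)=1+\tau x+\tau px^2,\qquad A_1(x)=1-\bar\tau x+\bar\tau qx^2.\tag{4}$$
The discriminants are $\tau(\tau-2)/3$ and $\bar\tau(\bar\tau-2)/3$, so both polynomials are positive. Let
$$\psi(x)=\begin{cases}-\bar\tau^{-1}\log A_1\bigl(\min\{x,\tfrac1{2q}\}\bigr),&x\ge0,\\[3pt] \tau^{-1}\log A_0\bigl(\max\{x,-\tfrac1{2p}\}\bigr),&x<0.\end{cases}\tag{5}$$

**Lemma 1.** *The function $\psi$ is bounded and nondecreasing, and for every real $x$,*
$$e^{\tau\psi(x)}\le A_0(x),\qquad e^{-\bar\tau\psi(x)}\le A_1(x).$$

*Proof.* Let $F=\tau^{-1}\log A_0+\bar\tau^{-1}\log A_1$. Then
$$A_0A_1F'=(1+2px)A_1-(1-2qx)A_0 .$$
On the right, the constant term is zero. The coefficient of $x$ is $2p+2q-1=0$, that of $x^2$ is $q(1+\tau)-p(1+\bar\tau)=0$, and that of $x^3$ is $2pq$. Hence $F'$ has the sign of $x$, and $F\ge F(0)=0$.

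The minima of $A_1$ and $A_0$ are at $1/(2q)$ and $-1/(2p)$ respectively. This shows that $\psi$ is bounded and nondecreasing.

For $x\ge0$, put $y=\min\{x,1/(2q)\}$. Then $e^{-\bar\tau\psi(x)}=A_1(y)\le A_1(x)$. Also, $F(y)\ge0$ gives $e^{\tau\psi(x)}\le A_0(y)\le A_0(x)$. The case $x<0$ is symmetric. ∎

At $\tau=1/2$ this is Catoni's function, up to scaling. For other $\tau$, the coefficients are chosen to cancel the cubic term of $F$, as in Pinsker-type inequalities for Rényi divergences [23].

### B. Sketch of the proofs for Theorem 1 and Theorem 2

Given the past, the argument of $\psi$ is linear in $Z_i$. Lemma 1 then bounds the two relevant exponential moments using only a mean and a variance. On a regular run the variances add up to at most about $r/2$. Under $H0$ the means vanish, and irregular runs are very unlikely.

Under $H1$ the means should add up to at least about $r/2$. A few blocks that point strongly against $\mu$ could spoil this, and they cannot be recognized because $\mu$ is unknown. Since $r=o(m)$, there are only $o(N)$ of them. The test can therefore try every small set $E$, at the price of a factor $e^{o(r)}$ in $P_F$. The proof is in Appendix A.

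For the converse we mix Gaussian alternatives over the signs of the coordinates of $\mu$. We then restrict to an event on which the likelihood ratio is large, and which is more likely than a false alarm. The proof is in Appendix B.

## IV. Extensions to General Kernels and Unknown Covariance

The pruned test uses $\Sigma$ and performs $e^{o(r)}$ runs. Both drawbacks can be removed at the cost of a constant factor.

### A. Estimating the mean of a kernel

In this subsection $X_1,\dots,X_n$ are i.i.d. with law $P$ on a standard Borel space, and $h$ is a symmetric kernel with $\mathsf E\,h(X_1,X_2)^2<\infty$. Its Hoeffding decomposition is
$$h(x,y)=\theta+f(x)+f(y)+g(x,y),$$
where $\theta=\mathsf E\,h(X_1,X_2)$, $f$ has mean zero, and $g$ has mean zero in each argument. Write $\|f\|_2$ and $\|g\|_2$ for the $L^2$ norms. Write $\|g\|_{\rm op}$ for the norm of $g$ as an integral operator on $L^2(P)$.

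Choose an integer $1\le N\le n/2$. Form $2N$ disjoint blocks $B_1,\dots,B_N,B_1',\dots,B_N'$ of size $b=\lfloor n/(2N)\rfloor$, and let
$$H_{ij}=b^{-2}\sum_{l\in B_i}\sum_{l'\in B_j'}h(X_l,X_{l'}).$$
Call a row or column of $H$ a *line*, and give each line one unit of credit. Repeat the following round as long as the total credit spent is at most $0.06N$.

1. Let $I$ and $J$ be the rows and columns with positive credit. Let $t$ be the average of $H$ on $I\times J$. Put $A=(H_{ij}-t)_{i\in I,j\in J}$ and $\sigma=\|A\|_{\rm op}$. Record $(t,\sigma)$, and stop if $\sigma=0$.
2. Let $u,v$ be a pair of unit singular vectors for $\sigma$. Charge $\kappa u_i^2$ to row $i$ and $\kappa v_j^2$ to column $j$, with the largest $\kappa$ that leaves all credits nonnegative.

The estimator $\hat\theta_N$ is the recorded $t$ with the smallest $\sigma$. Each charge exhausts a line, so at most $N$ singular value decompositions are needed. The only tuning parameter is $N$.

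**Theorem 3.** *With probability at least $1-e^{-cN}$,*
$$|\hat\theta_N-\theta|\le C\Bigl(\|f\|_2\sqrt{\frac Nn}+\|g\|_2\frac{\sqrt N}{n}+\|g\|_{\rm op}\frac Nn\Bigr).\tag{6}$$
*On the same event, (6) continues to hold if any $N/500$ or fewer observations are replaced by arbitrary values.*

The proof is in Appendices C and D. With $N$ of order $\log(1/\delta)$, the three terms are the deviations of a Gaussian linear form and a Gaussian quadratic form. No sup-norm of $h$ appears.

### B. A finite-sample test

We return to the model of Section II, and define
$$r_0=\min\Bigl\{\frac{n^2\varepsilon^4}{s^2},\ \frac{n\varepsilon^2}{\lambda}\Bigr\},\qquad r_1=\min\{r_0,n\}.$$

**Theorem 4.** *For all $n,\varepsilon,\Sigma$, there is a polynomial-time test with $P_e\le2e^{-cr_1}$, even if up to $cr_1$ observations are replaced by an adversary who sees the sample. It depends on the problem only through $\varepsilon$ and $r_1$. Conversely, every test has $P_e\ge\frac14e^{-r_0/2}$, already for uncorrupted Gaussian data.*

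*Proof.* Take $h(x,y)=\langle x,y\rangle$. Then $\theta=\|\mu\|^2$, $f(x)=\langle\mu,x-\mu\rangle$ and $g(x,y)=\langle x-\mu,y-\mu\rangle$. Hence
$$\|f\|_2\le\sqrt\lambda\,\|\mu\|,\qquad\|g\|_2\le s,\qquad\|g\|_{\rm op}\le\lambda .$$
Let $N=\lfloor c_1r_1\rfloor$ for a small universal $c_1\le1/2$. If $N=0$, the claim is trivial for small $c$.

Otherwise $N\ge c_1r_1/2$, and the right side of (6) is at most
$$C\bigl(\sqrt{c_1}\,\|\mu\|\varepsilon+\sqrt{c_1}\,\varepsilon^2+c_1\varepsilon^2\bigr)\le\tfrac14\max\{\|\mu\|^2,\varepsilon^2\}.$$
The test that decides for $H1$ when $\hat\theta_N\ge\varepsilon^2/2$ is thus correct on the event of Theorem 3. The lower bound is proved in Appendix B. ∎

## V. The Quadratic Test

Pearson's test fails in [1] because a symbol can appear many times. Under a covariance bound alone, a single coincidence is enough.

**Theorem 5.** *Suppose Assumption 1 holds and $\operatorname{tr}\Sigma\le n^2\varepsilon^2$. For any thresholds, the quadratic test has $P_e\ge(1-o(1))/(4r)$. In particular, $\min\{J_F,J_M\}=0$.*

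For $\Sigma=I_d$, the extra condition is $\varepsilon^2\le r$.

*Proof.* If the threshold exceeds $n(n-1)\varepsilon^2$, a point mass at a vector of norm $\varepsilon$ is missed with probability one. Suppose it does not.

Let $X=\pm n\varepsilon\,e_j$ with probability $\pi_j=\lambda_j/(n\varepsilon)^2$, the sign being uniform, and let $X=0$ otherwise. This law has mean zero and covariance $\Sigma$. Moreover,
$$\sum_j\pi_j^2=\frac1{n^2r},\qquad n\max_j\pi_j=\frac1{\sqrt{rm}}.$$
Two given observations are equal and nonzero with probability $1/(2n^2r)$. Conditionally on this, the probability that some other pair of nonzero observations shares an axis is at most $1/\sqrt{rm}+1/(2r)=o(1)$.

If there is no other such pair, then $T_n=2n^2\varepsilon^2$ and a false alarm occurs. These events are disjoint for different pairs. Summing over the $\binom n2$ pairs gives the bound. ∎

## VI. Corrupted Observations

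Counting coincidences also shows that the tolerance to corruption in Theorem 4 has the right order.

**Proposition 1.** *Suppose $\varepsilon^2\operatorname{tr}\Sigma\le s^2$. If an adversary who sees the sample may replace up to $k$ observations, where $k\ge4r_0$, then every test has $P_F+P_M\ge3/4$.*

*Proof.* Suppose first that $r_0=r$. Let $X=\pm(s/\varepsilon)e_j$ with probability $\pi_j=\varepsilon^2\lambda_j/s^2$, and $X=0$ otherwise. Under the null, each observation has an independent uniform sign. Under the alternatives, each axis has a fixed sign. All these laws have second moment matrix $\Sigma$, and the alternatives have $\|\mu\|=\varepsilon$.

Given a null sample, the adversary gives each nonzero observation the sign of the first observation on its axis. The result is distributed as the uniform mixture of the alternatives. The expected number of changes is at most $\binom n2\sum_j\pi_j^2\le r/2$. By Markov's inequality, the budget suffices with probability at least $7/8$.

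Now suppose $r_0=n\varepsilon^2/\lambda$, and note that $\varepsilon^2\le s^2/\operatorname{tr}\Sigma\le\lambda$. Let $X=(\lambda/\varepsilon)e_1$ with probability $\varepsilon^2/\lambda$, and $X=0$ otherwise. This is an alternative with $r_0$ nonzero observations on average. With probability at least $3/4$ the adversary can erase them all, which produces a sample from the null $X\equiv0$.

In both cases the two observed laws are within $1/4$ in total variation. ∎

**Corollary 1.** *Let $\Sigma=I_d$, $\varepsilon\le1$ and $\delta\le1/16$. Suppose that a fraction $\alpha\le c\varepsilon^2$ of the observations may be replaced. The number of samples needed for $P_e\le\delta$ is, up to universal constants,*
$$\frac{\sqrt{d\log(1/\delta)}+\log(1/\delta)}{\varepsilon^2}+\frac{\alpha d}{\varepsilon^4}.$$

*Proof.* Here $r_1=r_0=\min\{n^2\varepsilon^4/d,\ n\varepsilon^2\}$. By Theorem 4, $r_0\ge C(L+\alpha n)$ is sufficient and $r_0\ge L$ is necessary. By Proposition 1, $\lfloor\alpha n\rfloor<4r_0$ is also necessary, which gives $\alpha n\le5r_0$. Solving for $n$ proves the claim. ∎

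For Gaussian inliers, the last term is $\alpha^2d/\varepsilon^4$ up to logarithmic factors [20]. Heavy tails thus leave the error exponent unchanged but make corruption more expensive.

## VII. Conclusions and Discussions

A covariance bound is enough to test a high-dimensional mean with Gaussian reliability, provided that no small group of observations can dominate the statistic. Three questions remain.

1. Theorem 1 uses $\Sigma$ and $e^{o(r)}$ runs, while Theorem 4 loses a large constant that we have not optimized. We do not know whether (3) can be attained in polynomial time from knowledge of $s$ alone.
2. When $r$ is comparable to $m$ and $r=O(n)$, we have determined the order of the exponent but not its constant.
3. Our proof of Theorem 3 uses Grothendieck's theorem, and so does not extend to kernels of higher order.

## Organization of the Appendix

Appendices A and B prove Theorems 1 and 2. Appendices C and D prove Theorem 3 and do not depend on the first two. We use the Hoeffding, Azuma–Hoeffding and bounded differences inequalities, as well as symmetrization and contraction, in their standard forms [27].

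## Appendix A: Proof of Theorem 1

Fix $\eta$ for now. All bounds below are uniform over the admissible distributions. The $Z_i$ are i.i.d. with mean $\nu=\sqrt{b/s}\,\mu$ and covariance at most $\Gamma$, where $\operatorname{tr}(\Gamma^2)=1$ and $\|\Gamma\|_{\rm op}=m^{-1/2}$.

By Assumption 1, $N=o(m)$ and $N=o(n)$. Since $n-N\le Nb\le n$,
$$(1-o(1))\,r\le N^2\beta^2\le r.\tag{7}$$
Let $\mathcal F_i$ be generated by $Z_1,\dots,Z_i$. For a given run, put
$$x_i=\beta\langle S_{i-1},Z_i\rangle,\qquad v_i=\beta^2\|S_{i-1}\|_\Gamma^2 .$$
On a regular run, (7) gives
$$\sum_i v_i\le\beta^2\bigl(\tfrac12N^2+3\eta N^2\bigr)\le(1+6\eta)\,\frac r2.\tag{8}$$
The threshold in (2) can be written as $t_n=(\tau/2+p)\,r/2$.

### A. False alarm

Let $\nu=0$, and fix a set $E$.

**Lemma 2.** *For large $n$, the run excluding $E$ is irregular with probability at most $(N+1)e^{-2r}$.*

*Proof.* Let $V_j=\|Z_j\|_\Gamma^2\,\mathbb I\{\|Z_j\|_\Gamma^2\le1/\eta\}$. Keeping block $j$ increases $\|S\|_\Gamma^2$ by at most $V_j+2\eta$. Therefore
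$$\|S_i\|_\Gamma^2\le\sum_{j\le i}V_j+2\eta N\le\frac{2N}\eta.\tag{9}$$
The $V_j$ are independent and lie in $[0,1/\eta]$. Their mean is at most $\operatorname{tr}(\Gamma\operatorname{Cov}Z_1)\le\operatorname{tr}(\Gamma^2)=1$. For each $i$, Hoeffding's inequality gives
$$\mathsf P\Bigl\{\sum_{j\le i}V_j>i+\eta N\Bigr\}\le e^{-2\eta^4N}\le e^{-2r}.$$
So the norm condition for regularity is violated with probability at most $Ne^{-2r}$.

Next, (9) implies
$$\mathsf E\bigl[\langle S_{i-1},Z_i\rangle_\Gamma^2\mid\mathcal F_{i-1}\bigr]\le S_{i-1}^{\mathsf T}\Gamma^3S_{i-1}\le\frac{\|S_{i-1}\|_\Gamma^2}{m}\le\frac{2N}{\eta m}.$$
By Markov's inequality, block $i$ fails with conditional probability at most $\eta+2N/(\eta^3m)$. This is at most $2\eta$ for large $n$. By the Azuma–Hoeffding inequality, more than $3\eta N$ blocks fail with probability at most $e^{-2\eta^2N}\le e^{-2r}$. ∎

Given $\mathcal F_{i-1}$, the variable $x_i$ has mean zero and variance at most $v_i$. Lemma 1 yields
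$$\mathsf E\bigl[e^{\tau\psi(x_i)}\mid\mathcal F_{i-1}\bigr]\le1+\tau pv_i\le e^{\tau pv_i}.$$
Hence $\mathsf E\exp\{\tau W-\tau p\sum_iv_i\}\le1$. Together with (8), this gives
$$\mathsf P\{\text{regular},\,W\ge t_n\}\le\exp\Bigl\{-\tau t_n+\tau p(1+6\eta)\frac r2\Bigr\}\le e^{-(\tau^2/4-\eta)r}.$$
The number of sets $E$ with $|E|\le\gamma N$ is at most $e^{\eta^5N}\le e^{\eta r+1}$. A union bound and Lemma 2 show that, for large $n$,
$$P_F\le e^{-(\tau^2/4-3\eta)r}.\tag{10}$$

### B. Missed detection

Now $\|\nu\|^2\ge\beta$. Define the random set
$$E^*=\bigl\{i:\langle Z_i,\nu\rangle<(1-\eta)\|\nu\|^2\bigr\}.$$
The events $\{i\in E^*\}$ are independent. By Chebyshev's inequality, each has probability at most $\zeta_n=1/(\eta^2\beta\sqrt m)$. By (7), $\beta\sqrt m\sim\eta^4\sqrt{m/r}\to\infty$, so $\zeta_n\to0$. Thus, for large $n$,
$$\mathsf P\{|E^*|>\gamma N\}\le2^N\zeta_n^{\gamma N}\le e^{-r}.\tag{11}$$

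Consider the run excluding $E^*$. Whether $i\in E^*$ depends only on $Z_i$, so $S_i$ is $\mathcal F_i$-measurable. Let $k_i$ be the number of kept blocks among the first $i$, and put
$$a_i=(1-\eta)\beta^2k_{i-1}.$$
Then $0\le a_i\le\beta^2N\le\eta^4$. Every kept block has $\langle Z_j,\nu\rangle\ge(1-\eta)\beta$, so
$$x_i\ge a_i+\beta\langle S_{i-1},Z_i-\nu\rangle .$$
Given $\mathcal F_{i-1}$, the right side has mean $a_i$ and variance at most $v_i$. Since $\psi$ is nondecreasing, Lemma 1 gives
$$\mathsf E\bigl[e^{-\bar\tau\psi(x_i)}\mid\mathcal F_{i-1}\bigr]\le1-\bar\tau a_i+\bar\tau q(a_i^2+v_i)\le\exp\bigl\{-\bar\tau\bigl((1-\eta)a_i-qv_i\bigr)\bigr\}.$$
Consequently,
$$\mathsf E\exp\Bigl\{\bar\tau\Bigl(-W+(1-\eta)\sum_ia_i-q\sum_iv_i\Bigr)\Bigr\}\le1.\tag{12}$$

On the event $\{\phi_n^*=0,\ |E^*|\le\gamma N\}$, this run is regular and has $W<t_n$. At most $4\eta N$ blocks are not kept, so $k_{i-1}\ge i-1-4\eta N$. By (7), for large $n$,
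$$(1-\eta)\sum_ia_i\ge(1-\eta)^2\beta^2\Bigl(\frac{N(N-1)}2-4\eta N^2\Bigr)\ge(1-11\eta)\,\frac r2 .$$
By (8), (12) and Markov's inequality, the probability of the event is at most
$$\exp\Bigl\{\frac{\bar\tau r}2\Bigl(\frac\tau2+p-1+11\eta+q(1+6\eta)\Bigr)\Bigr\}\le e^{-(\bar\tau^2/4-7\eta)r}.$$
Here we used $p+q=1/2$ and $q\le1/3$. Adding (11), we obtain for large $n$
$$P_M\le e^{-(\bar\tau^2/4-8\eta)r}.\tag{13}$$

For each fixed $\eta$, (10) and (13) hold for all $n$ beyond some $n_0(\eta)$. Let $\eta_n\to0$ slowly enough that $n\ge n_0(\eta_n)$ eventually. Then $J_F\ge J_F^*(\tau)$ and $J_M\ge J_M^*(\tau)$. By Theorem 2, neither inequality can be strict. ∎

## Appendix B: Proof of Theorem 2 and of the Lower Bound in Theorem 4

Let $P_0$ be the law of $n$ samples from $\mathcal N(0,\Sigma)$. Let $\bar Q$ be the mixture of the laws of $n$ samples from $\mathcal N(\mu_\xi,\Sigma)$, where
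$$\mu_\xi=\frac\varepsilon s\sum_j\xi_j\lambda_je_j$$
and the $\xi_j$ are independent uniform signs. Every $\mu_\xi$ has norm $\varepsilon$.

For each $j$ with $\lambda_j>0$, put $y_j=(n\lambda_j)^{-1/2}\sum_i\langle X_i,e_j\rangle$ and $u_j=\varepsilon\sqrt{n\lambda_j}/s$. Under $P_0$ the $y_j$ are independent standard normal variables. Moreover,
$$\frac{d\bar Q}{dP_0}=e^{\ell}=\prod_jD_{u_j}(y_j),\qquad D_u(y)=e^{-u^2/2}\cosh(uy),$$
with $\sum_ju_j^4=r$ and $\max_ju_j^2=\sqrt{r/m}$. For a standard normal argument, $\mathsf E D_u=1$ and $\mathsf E D_u^2=\cosh(u^2)$.

*Proof of Theorem 2.* For $|u|\le1$ we have $e^{-1/2}\le D_u(y)\le e^{|y|}$ and $|D_u(y)-1|\le u^2e^{|y|}$. For each fixed real $t$, Taylor's formula therefore gives
$$\mathsf E D_u^t=1+\tfrac14t(t-1)u^4+O(u^6).$$
Since $\max_ju_j\to0$, it follows that
$$r^{-1}\log\mathsf E_{P_0}e^{t\ell}\to t(t-1)/4 .$$
The limit is finite and differentiable on $\mathbb R$. By the Gärtner–Ellis theorem [28, Theorem 2.3.6], $\ell/r$ satisfies a large deviation principle under $P_0$, with speed $r$ and rate function $(x+1/4)^2$.

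Take $0<\tau'<\tau$, and let $\mathcal B_n=\{\ell>(\tau'/2-1/4)r\}$. Then
$$P_0(\mathcal B_n)=\exp\{-(\tau'^2/4+o(1))r\}.$$
If $J_F(\phi)\ge\tau^2/4$, then $P_F=o(P_0(\mathcal B_n))$. Hence
$$P_M\ge\bar Q(\{\phi_n=0\}\cap\mathcal B_n)\ge e^{(\tau'/2-1/4)r}\bigl(P_0(\mathcal B_n)-P_F\bigr)=e^{-((1-\tau')^2/4+o(1))r}.$$
Letting $\tau'\uparrow\tau$ completes the proof. ∎

*Proof of the lower bound in Theorem 4.* For any mixture $Q$ of alternatives, the Bretagnolle–Huber inequality [29, Lemma 2.6] states that $P_F+P_M\ge\frac12e^{-\mathrm{KL}(Q\|P_0)}$. For $\bar Q$, Jensen's inequality gives
$$\mathrm{KL}(\bar Q\|P_0)\le\log\mathsf E_{P_0}e^{2\ell}=\sum_j\log\cosh(u_j^2)\le r/2 .$$
For the single alternative $\mathcal N(\varepsilon e_1,\Sigma)$, the divergence is $n\varepsilon^2/(2\lambda)$. Taking the better of the two bounds proves the claim. ∎

## Appendix C: A Large Submatrix with Small Norm

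We use the notation of Section IV-A. Let $\tilde H$ be the matrix with entries $H_{ij}-\theta$, computed from uncorrupted data. For an $N\times N$ matrix $A$, let $\|A\|_{\infty\to1}=\max_{x,y\in\{\pm1\}^N}x^{\mathsf T}Ay$. Define
$$\Delta=\frac{2\|f\|_2}{\sqrt b}+\frac{4\|g\|_2}{b\sqrt N}+\frac{\|g\|_{\rm op}}b .$$

**Lemma 3.** $\mathsf E\|\tilde H\|_{\infty\to1}\le N^2\Delta$.

*Proof.* Write $\tilde H_{ij}=f_i+f_j'+G_{ij}$, where the three terms are block averages of $f$, $f$ and $g$. The first two contribute at most $2N^2\|f\|_2/\sqrt b$.

We use the following inequality twice. Let $U_1,\dots,U_N$ be i.i.d., let $\xi_i$ be independent uniform signs, and let $w$ range over a countable class of functions with an integrable envelope. Symmetrization and contraction give
$$\mathsf E\sup_w\sum_i|w(U_i)|\le N\sup_w\bigl(\mathsf E\,w(U_1)^2\bigr)^{1/2}+2\,\mathsf E\sup_w\sum_i\xi_iw(U_i).\tag{14}$$

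Let $\Phi_j=b^{-1}\sum_{l\in B_j'}g(\cdot,X_l)$. These are i.i.d. random elements of $L^2(P)$, and each is a function of mean zero. Since $g$ has mean zero in each argument,
$$\mathsf E G_{ij}^2=\frac{\|g\|_2^2}{b^2},\qquad\mathsf E\|\Phi_j\|_2^2=\frac{\|g\|_2^2}b,\qquad\sup_{\|\varphi\|_2\le1}\mathsf E\langle\varphi,\Phi_j\rangle^2\le\frac{\|g\|_{\rm op}^2}b .$$

We have $\|G\|_{\infty\to1}=\max_y\sum_i|(Gy)_i|$, where $(Gy)_i$ is the average of the function $\sum_jy_j\Phi_j$ over the observations in $B_i$. Apply (14) to the row blocks, conditionally on the column blocks:
$$\mathsf E\|G\|_{\infty\to1}\le\frac N{\sqrt b}\,\mathsf E\max_y\Bigl\|\sum_jy_j\Phi_j\Bigr\|_2+2\sum_j\mathsf E\Bigl|\sum_i\xi_iG_{ij}\Bigr| .$$
The last term is at most $2N^{3/2}\|g\|_2/b$.

For the first term, apply (14) to the column blocks, with $\varphi$ ranging over a countable dense subset of the unit ball of $L^2(P)$:
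$$\mathsf E\max_y\Bigl\|\sum_jy_j\Phi_j\Bigr\|_2=\mathsf E\sup_\varphi\sum_j|\langle\varphi,\Phi_j\rangle|\le\frac{N\|g\|_{\rm op}}{\sqrt b}+\frac{2\sqrt N\,\|g\|_2}{\sqrt b}.$$
Adding these bounds proves the lemma. ∎

Set $\eta_0=1/500$ and $R=2N\Delta/\eta_0^2$.

**Lemma 4.** *With probability at least $1-e^{-\eta_0^2N}$, one can delete at most $4\eta_0N$ lines of $\tilde H$ so that the remaining matrix has operator norm at most $R$.*

*Proof.* Grothendieck's factorization theorem [26] states that for every real $N\times N$ matrix $A$ there are probability vectors $\omega,\omega'$ such that
$$|x^{\mathsf T}Ay|\le2\|A\|_{\infty\to1}\Bigl(\sum_i\omega_ix_i^2\Bigr)^{1/2}\Bigl(\sum_j\omega_j'y_j^2\Bigr)^{1/2}\quad\text{for all }x,y .$$
Delete the lines whose weight exceeds $1/(\eta_0N)$. This removes at most $2\eta_0N$ lines and leaves operator norm at most $2\|A\|_{\infty\to1}/(\eta_0N)$.

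Let $K$ be the least number of lines of $\tilde H$ whose deletion leaves norm at most $R$. An empty matrix has norm zero, so $K\le N$. By Lemma 3 and Markov's inequality, $\|\tilde H\|_{\infty\to1}\le N^2\Delta/\eta_0$ with probability at least $1-\eta_0$. In that case $K\le2\eta_0N$. Hence $\mathsf EK\le3\eta_0N$.

Changing one of the $2N$ independent blocks changes only one line, and so changes $K$ by at most one. The bounded differences inequality gives $\mathsf P\{K>4\eta_0N\}\le e^{-\eta_0^2N}$. ∎

## Appendix D: Proof of Theorem 3

**Lemma 5.** *Let $H$ be any $N\times N$ matrix. Suppose that deleting at most $N/100$ lines of $(H_{ij}-\theta)$ leaves operator norm at most $R$. Then $|\hat\theta_N-\theta|\le4R/N$.*

*Proof.* Call the deleted lines bad and the others good. Consider any round. At most $0.06N$ lines have been exhausted at its start. So the sets $I_g\subseteq I$ and $J_g\subseteq J$ of good lines satisfy
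$$M:=\sqrt{|I_g||J_g|}\ge0.9N .$$
The entries of $A$ sum to zero. Therefore
$$|\mathbf 1_{I_g}^{\mathsf T}A\mathbf 1_{J_g}|\le|\mathbf 1_{I\setminus I_g}^{\mathsf T}A\mathbf 1_J|+|\mathbf 1_{I_g}^{\mathsf T}A\mathbf 1_{J\setminus J_g}|\le\sigma N/5 .$$
By hypothesis, $\mathbf 1_{I_g}^{\mathsf T}A\mathbf 1_{J_g}$ differs from $(\theta-t)M^2$ by at most $RM$. It follows that
$$M|\theta-t|\le R+\sigma/4.\tag{15}$$
In particular, the restriction of $A$ to $I_g\times J_g$ has norm at most $2R+\sigma/4$.

Suppose $\sigma>8R$, so that this norm is less than $\sigma/2$. Split $u=u_g+u_b$ and $v=v_g+v_b$ into good and bad coordinates. Using $Av=\sigma u$ and $A^{\mathsf T}u=\sigma v$,
$$\begin{aligned}\frac\sigma2>u_g^{\mathsf T}Av_g&=\sigma\bigl(1-\|u_b\|^2-\|v_b\|^2\bigr)+u_b^{\mathsf T}Av_b\\&\ge\sigma\Bigl(1-\tfrac32\bigl(\|u_b\|^2+\|v_b\|^2\bigr)\Bigr).\end{aligned}$$
Thus $\|u_b\|^2+\|v_b\|^2>1/3$. The round costs $2\kappa$ in total, so the bad lines pay more than one sixth of it.

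If every round had $\sigma>8R$, the procedure would stop only after spending more than $0.06N$. The bad lines would then have paid more than $N/100$, which exceeds their credit. So some round has $\sigma\le8R$. Applying (15) to the round with the smallest $\sigma$ gives
$$|\hat\theta_N-\theta|\le\frac{3R}{0.9N}\le\frac{4R}N.\qquad∎$$

*Proof of Theorem 3.* Work on the event of Lemma 4. Delete the lines given there, together with the line of every block that contains a replaced observation. At most $5\eta_0N=N/100$ lines are deleted. What remains of $(H_{ij}-\theta)$ is a submatrix of the matrix in Lemma 4, so its norm is at most $R$.

Lemma 5 gives $|\hat\theta_N-\theta|\le8\Delta/\eta_0^2$. Since $b\ge n/(4N)$, this is (6). ∎

## References

[1] D. Huang and S. Meyn, "Generalized error exponents for small sample universal hypothesis testing," *IEEE Trans. Inf. Theory*, 2013. arXiv:1204.1563.

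[2] Z. Bai and H. Saranadasa, "Effect of high dimension: by an example of a two sample problem," *Statist. Sinica*, 1996.

[3] S. X. Chen and Y.-L. Qin, "A two-sample test for high-dimensional data with applications to gene-set testing," *Ann. Statist.*, 2010.

[4] Yu. I. Ingster and I. A. Suslina, *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*. Springer, 2003.

[5] M. Ermakov, "Nonparametric signal detection with small type I and type II error probabilities," *Stat. Inference Stoch. Process.*, 2011.

[6] G. Blanchard and J.-B. Fermanian, "Nonasymptotic one- and two-sample tests in high dimension with unknown covariance structure," in *Foundations of Modern Statistics*. Springer, 2023.

[7] E. Giné, R. Latała and J. Zinn, "Exponential and moment inequalities for U-statistics," in *High Dimensional Probability II*, 2000.

[8] L. Paninski, "A coincidence-based test for uniformity given very sparsely sampled discrete data," *IEEE Trans. Inf. Theory*, 2008.

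[9] I. Diakonikolas, T. Gouleakis, J. Peebles and E. Price, "Sample-optimal identity testing with high probability," *ICALP*, 2018.

[10] I. Diakonikolas, T. Gouleakis, D. M. Kane, J. Peebles and E. Price, "Optimal testing of discrete distributions with high probability," *STOC*, 2021. arXiv:2009.06540.

[11] S. Gupta and E. Price, "Sharp constants in uniformity testing via the Huber statistic," *COLT*, 2022. arXiv:2206.10722.

[12] O. Catoni, "Challenging the empirical mean and empirical variance: a deviation study," *Ann. Inst. H. Poincaré Probab. Statist.*, 2012.

[13] G. Lugosi and S. Mendelson, "Sub-Gaussian estimators of the mean of a random vector," *Ann. Statist.*, 2019.

[14] S. B. Hopkins, "Mean estimation with sub-Gaussian rates in polynomial time," *Ann. Statist.*, 2020.

[15] J. Depersin and G. Lecué, "Robust sub-Gaussian estimation of a mean vector in nearly linear time," *Ann. Statist.*, 2022.

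[16] I. Diakonikolas, D. M. Kane and A. Pensia, "Outlier robust mean estimation with subgaussian rates via stability," *NeurIPS*, 2020.

[17] J. C. H. Lee and P. Valiant, "Optimal sub-Gaussian mean estimation in very high dimensions," *ITCS*, 2022.

[18] E. Joly and G. Lugosi, "Robust estimation of U-statistics," *Stochastic Process. Appl.*, 2016.

[19] M. Lerasle, Z. Szabó, T. Mathieu and G. Lecué, "MONK: outlier-robust mean embedding estimation by median-of-means," *ICML*, 2019.

[20] C. L. Canonne, S. B. Hopkins, J. Li, A. Liu and S. Narayanan, "The full landscape of robust mean testing: sharp separations between oblivious and adaptive contamination," *FOCS*, 2023.

[21] S. Shekhar and A. Ramdas, "Nonparametric two-sample testing by betting," *IEEE Trans. Inf. Theory*, 2024.

[22] H. Wang and A. Ramdas, "Catoni-style confidence sequences for heavy-tailed mean estimation," *Stochastic Process. Appl.*, 2023.

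[23] G. L. Gilardoni, "On Pinsker's and Vajda's type inequalities for Csiszár's f-divergences," *IEEE Trans. Inf. Theory*, 2010.

[24] C. M. Le, E. Levina and R. Vershynin, "Concentration and regularization of random graphs," *Random Structures Algorithms*, 2017.

[25] J. Acharya, A. Jain, G. Kamath, A. T. Suresh and H. Zhang, "Robust estimation for random graphs," *COLT*, 2022.

[26] G. Pisier, "Grothendieck's theorem, past and present," *Bull. Amer. Math. Soc.*, 2012.

[27] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*. Oxford University Press, 2013.

[28] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. Springer, 1998.

[29] A. B. Tsybakov, *Introduction to Nonparametric Estimation*. Springer, 2009.
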